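\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\co}{\mathsf c}
\newcommand{\si}{\mathsf s}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}

\title[Boundary control and global constraints]{Boundary control of $n$ elliptic solutions to enforce a global Jacobian constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every smooth, possibly anisotropic, conductivity on a bounded domain of $\R^n$, $n\geq3$, one can choose: (i) one boundary condition whose solution has no critical point in the closed domain; and (ii) $n$ boundary conditions whose solutions have linearly independent gradients at every point of the closed domain. The number $n$ is optimal. Earlier results needed $2n$ solutions to span $\R^n$ everywhere, or $n+1$ solutions for a scalar conductivity in odd dimension.

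The solutions are sums of Gaussian beams carried by closely spaced hypersurfaces. Neighboring beams are matched so that they never cancel, and the sum is corrected to an exact solution by a Carleman estimate.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In hybrid imaging, the coefficients of an elliptic equation such as $\nabla\cdot(\gamma\nabla u)=0$ are recovered from interior measurements of some of its solutions; see \cite{AC18,B12}. The reconstruction formulas typically divide by the norm of a gradient, or by the determinant of $n$ gradients in dimension $n$ \cite{BBMT,BU10,MB12,MB13}. One therefore looks for boundary conditions that keep these quantities away from zero, and for as few of them as possible, since each one is an experiment.

In the plane, two boundary conditions do this for all $\gamma$ at once \cite{AN01}. In dimension three no choice works for all $\gamma$, for the determinant \cite{C15} or for a single gradient \cite{ABD17}. The question is then what can be achieved for a given $\gamma$. Bal and Courdurier \cite{BC13} enforced both constraints near finitely many prescribed points, for regular scalar $\gamma$, by evolving the boundary condition along a homotopy of coefficients. Two other methods reach the whole domain. For scalar $\gamma$, complex geometrical optics (CGO) solutions give gradients that span $\R^n$ everywhere, using $n$ solutions if $n$ is even and $n+1$ if $n$ is odd. This is due to Bal, Bonnetier, Monard and Triki \cite{BBMT} and to Monard and Bal \cite[Lemma 2.1]{MB12}; it is noted in \cite{BBMT} that no admissible triple was known for $n=3$. For anisotropic $\gamma$, Alberti and Capdeboscq \cite{AC22} showed that $2n$ generic solutions suffice, by combining Runge approximation with a projection argument of Greene and Wu \cite{GW75}. See \cite{CD23} for piecewise regular coefficients and \cite{A22} for random boundary conditions.

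This paper shows that \emph{$n$ solutions suffice on the whole closed domain, for every smooth symmetric positive definite $\gamma$ and every $n\geq3$} (Theorem \ref{main} and Corollary \ref{control}). To our knowledge this is new for $n=3$ even when $\gamma$ is scalar, and for anisotropic $\gamma$ even the existence of one solution without critical points is new. We use more regularity than \cite{AC22}, where $\gamma$ is Lipschitz, and we obtain an open set of boundary conditions, not a dense one. The result is a counterpart, for real elliptic equations, of the existence theorems for holomorphic submersions and immersions in \cite{GN67,F03,St26}.

Several ingredients come from earlier work. The use of the real and imaginary parts of a rapidly growing complex solution is taken from \cite{BU10,BBMT}. Gaussian beams are classical \cite{R82}, and their correction by a Carleman estimate is familiar from the Calder\'on problem \cite{KSU07,DKLS16}. Those two papers use limiting Carleman weights, which exist only in special geometries, whereas we use H\"ormander's convexified weights \cite{H63}, which always exist. The zigzag shape of our phases is borrowed from convex integration \cite{G86}.

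Section \ref{Formulation} states the problem and outlines the method, and Section \ref{Main} collects the results. Section \ref{Aspects} explains why the beams have to be matched. The proofs are in Section \ref{Proofs}. Section \ref{Extensions} treats scalar coefficients of finite smoothness, including all those considered in \cite{BC13}, and equations with absorption.

\section{Description of the Problem and Outline of the Method}\label{Formulation}

Given a bounded domain $X\subset\R^n$ and a matrix field $\gamma$, we seek $f_1,\dots,f_n$ such that the solutions of
\begin{align}\label{bvp}
\begin{cases}\nabla\cdot(\gamma\nabla u_i)=0 &\textnormal{ in } X\\
u_i=f_i &\textnormal{ on } \partial X
\end{cases}
\end{align}
satisfy $\det(\nabla u_1,\dots,\nabla u_n)\geq1$ on $\overline X$. We construct the $u_i$ in a neighborhood of $\overline X$ and take their traces as the $f_i$.

We begin with $n$ functions that have independent gradients but need not be solutions, and we exchange them for solutions a few at a time. One of the functions, called $y$, is distinguished. We build complex solutions $U=e^{\rho+i\theta}$ for which $d\rho$ and $d\theta$ are known accurately along the level sets of $y$, although they oscillate strongly across them. As long as $dy$ is one of the $n$ differentials, these oscillations do not affect the determinant. Since
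\begin{align}\label{pair}
d\Re U\wedge d\Im U=|U|^2\,d\rho\wedge d\theta,
\end{align}
each such $U$ can replace two of the other functions.

When $n$ is odd, we arrange that $y$ is itself a solution and exchange the remaining $n-1$ functions in pairs. When $n$ is even, a last step exchanges four functions at once, $y$ among them.

\section{Notation, Framework and Main Results}\label{Main}

\subsection{Notation} Functions are smooth and, unless stated otherwise, real. The letter $\K$ denotes a compact set, and ``near $\K$'' means in some open neighborhood of $\K$. We consider
\begin{align*}
L=\sum_{i,j}a^{ij}\partial_i\partial_j+\sum_ia^i\partial_i+a^0,\qquad L_0=L-a^0,
\end{align*}
and a \emph{solution} is a solution of $Lu=0$. For covectors we write $\langle\xi,\xi'\rangle=\sum a^{ij}\xi_i\xi'_j$, extended bilinearly to complex ones, and $|\xi|^2=\langle\xi,\bar\xi\rangle$. Let $\sigma$ be the triangle wave
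\begin{align*}
\sigma(s)=s\quad\textnormal{for }|s|\leq\tfrac12,\qquad \sigma(s+1)=-\sigma(s).
\end{align*}
The symbols $O(w^k)$ and $o(w^k)$ refer to $w\to0^+$. They are uniform in $x$, and may depend on everything chosen before $w$.

\subsection{Hypotheses} We assume that $n\geq3$, that $\K\subset\R^n$, that the coefficients of $L$ are real and $C^\infty$ near $\K$, and that $(a^{ij})$ is symmetric and positive definite. After a cutoff away from $\K$, we may assume that $L$ is defined and elliptic on $\R^n$ and equals $\Delta$ outside a compact set.

\subsection{Main Results} All the constructions start from functions with orthogonal gradients.

\begin{Def}\label{data}
Let $dy\neq0$ on $\K$. A function $z$ is a \emph{first integral for $y$} if $\langle dy,dz\rangle=0$ near $\K$. If also $dz\neq0$ on $\K$, we put $p=|dz|/|dy|$. Dividing $L$ by $|dy|^2$ changes neither the solutions, nor the first integrals, nor $p$. After this normalization $|dy|=1$, and for $\lambda>0$ and a function $\psi$ we define
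\begin{gather*}
\varphi=\lambda^{-1}e^{\lambda z},\qquad H=|d\varphi|=e^{\lambda z}p,\qquad
Wf=\langle dy,df\rangle,\qquad Zf=p^{-1}\langle dz,df\rangle,\\
D=ZH-2|Z\psi|,\qquad \kappa=\frac{W\psi}{2H}.
\end{gather*}
\end{Def}

Note that $Wy=1$, $Wz=0$, $Zz=p$, and $ZH=e^{\lambda z}(\lambda p^2+Zp)$. The first theorem supplies the complex solutions.

\begin{theorem}\label{beams}
Let $y,z$ be as in Definition \ref{data}. There is $\lambda_0$ with the following property. Let $\lambda\geq\lambda_0$, let $\psi$ be such that $D>0$ on $\K$, and let $\tau\in\{0,\frac12\}$. For every small $w>0$ there are $h>0$ and a complex solution $U$ near $\K$, without zeros on $\K$, such that at each point of $\K$
\begin{align}\label{logder}
h\frac{dU}{U}=d\varphi+iw(d\psi+\sigma\,dH)+c\,(dy\mp w^2d\kappa)+R,\qquad
|c|\leq\frac{8H^2}{wD},\quad R=o(w).
\end{align}
Here $\sigma$ is evaluated at $y/w-\tau$, and the sign, the complex number $c$ and the complex covector $R$ depend on the point. If $\psi=0$ and $\delta:=\frac12-|\sigma|$, we have in addition:
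\begin{enumerate}
\item[(a)] $\delta|c|=O(1)$ and $\delta\sigma'\Im c\geq-O(w)$, where $\delta\sigma'$ is read as $0$ if $\delta=0$.
\item[(b)] Where $\delta\geq\frac14$, $c=i\sigma'H+O(w)$, $R=O(w^2)$, and
\begin{align*}
\Im R=w^2\sigma'\big(\tfrac18-\tfrac12\sigma^2\big)\,d(WH)+O(w^3).
\end{align*}
\end{enumerate}
\end{theorem}

With these solutions, any two first integrals can be exchanged.

\begin{theorem}\label{two}
Let $q_1,q_2$ be first integrals for $y$, and let $\omega$ be an $(n-3)$-form such that $dy\wedge dq_1\wedge dq_2\wedge\omega\neq0$ on $\K$. There are solutions $u_1,u_2$ near $\K$ such that $dy\wedge du_1\wedge du_2\wedge\omega\neq0$ on $\K$.
\end{theorem}

In odd dimensions the exchanges start from the following functions.

\begin{theorem}\label{oddstart}
There are a solution $y$ near $\K$ and first integrals $I_1,\dots,I_{n-1}$ for $y$ such that $dy\wedge dI_1\wedge\dots\wedge dI_{n-1}\neq0$ on $\K$.
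\end{theorem}

The next two results are needed only in even dimensions. In them, $y$ need not be a solution.

\begin{theorem}\label{evenstart}
Let $n\geq4$. There are a function $y$ and first integrals $z,I_2,\dots,I_{n-2}$ for $y$ such that, with $p=|dz|/|dy|$,
\begin{align*}
dy\wedge dz\wedge dp\wedge dI_2\wedge\dots\wedge dI_{n-2}\neq0\quad\textnormal{on }\K.
\end{align*}
\end{theorem}

\begin{theorem}\label{four}
Let $n\geq4$, let $z,I$ be first integrals for $y$ with $dz\neq0$, and let $p=|dz|/|dy|$. Let $\omega$ be an $(n-4)$-form such that $dy\wedge dz\wedge dI\wedge dp\wedge\omega\neq0$ on $\K$. There are solutions $u_1,\dots,u_4$ near $\K$ such that $du_1\wedge\dots\wedge du_4\wedge\omega\neq0$ on $\K$.
\end{theorem}

Together they give the main theorem.

\begin{theorem}\label{main}
For every $n\geq3$ there are solutions $u_1,\dots,u_n$ of $Lu=0$ near $\K$ such that $\det(\nabla u_1,\dots,\nabla u_n)\geq1$ on $\K$.
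\end{theorem}

\begin{corollary}\label{control}
Let $X\subset\R^n$, $n\geq3$, be a bounded smooth domain and let $\gamma\in C^\infty(\overline X)$ be symmetric and positive definite. There are $f_1,\dots,f_n\in C^\infty(\partial X)$ such that the solutions of \eqref{bvp} satisfy
\begin{align*}
|\nabla u_1|\geq1\quad\textnormal{and}\quad\det(\nabla u_1,\dots,\nabla u_n)\geq1\qquad\textnormal{on }\overline X.
\end{align*}
For $0<\alpha<1$, both quantities remain at least $\frac12$ under small perturbations of $\gamma$ in $C^{0,\alpha}(\overline X)$ and of the $f_i$ in $C^{1,\alpha}(\partial X)$.
\end{corollary}

This solves the problem of Section \ref{Formulation}. Fewer than $n$ gradients cannot span $\R^n$, so the number of boundary conditions is the least possible.

\section{Some Aspects of the Construction of $U$}\label{Aspects}

A first attempt is to imitate CGO solutions by taking $U\approx e^{\Phi/h}$ with $\langle d\Phi,d\Phi\rangle=0$. The Cauchy problem for this complex eikonal equation is ill posed. With smooth coefficients, a power series solves it only to infinite order along a hypersurface, which gives an approximate solution in a thin layer. A second attempt is to fill $\K$ with such layers and add the results. But the sum vanishes wherever two neighboring terms have equal moduli and opposite phases, and this cannot be avoided by a generic perturbation.

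The remedy is to make the phases agree wherever the moduli do. For the Laplacian in the variables $(y,z)$, consider
\begin{align*}
U_j=\exp\big(h^{-1}e^{z+i(-1)^j(y-jw)}\big)
\end{align*}
near $y=jw$. Its modulus has a Gaussian profile about that line, and $U_j=U_{j+1}$ on $y=(j+\frac12)w$. Thus $U_j+U_{j+1}=2U_je^\zeta\cosh\zeta$, where $\zeta$ vanishes wherever $\Re\zeta$ does. The following lemma gives the bounds that we need in this situation.

\begin{lemma}\label{tanh}
Let $0<\nu\leq1$ and let $\zeta=\xi+i\xi'$ satisfy $|\xi|\geq\nu|\zeta|$. Then
\begin{align*}
|\cosh\zeta|\geq\frac\nu2\cosh\xi,\qquad|\tanh\zeta|\leq\frac2\nu,\qquad
\xi\Re\tanh\zeta\geq0,\qquad\big|\xi\tanh\zeta-|\xi|\big|\leq1.
\end{align*}
\end{lemma}

\begin{proof}
We have $|\cosh\zeta|^2=\sinh^2\xi+\cos^2\xi'$. If $|\zeta|\leq1$ then $\cos\xi'\geq\frac12$. Otherwise $|\xi|\geq\nu$ and $|\tanh\xi|\geq\nu/2$. Either case gives the first bound, and the second follows from $|\sinh\zeta|\leq\cosh\xi$. The third follows from $\Re\tanh\zeta=\sinh(2\xi)/(2|\cosh\zeta|^2)$. For the last we may assume $\xi>0$, and then $|\tanh\zeta-1|\leq2/(e^{2\xi}-1)\leq1/\xi$.
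\end{proof}

In the example, the phase of the sum zigzags in $y$, so $d\rho\wedge d\theta$ changes sign. This is why a third variable is needed. The function $\psi$ in Theorem \ref{beams} adds a phase that increases in a third direction. The condition $D>0$ ensures that each beam still dominates in its own layer, and $\kappa$ is the displacement of the interfaces that restores the matching.

\section{Proofs and Intermediate Results}\label{Proofs}

\subsection{Proof of Theorem \ref{beams}} We use two standard solvability results. The first is a special case of \cite[Thm. 6.4.1]{DH72}.

\begin{lemma}\label{transport}
Let $W$ be a real vector field near a compact subset $\K$ of a manifold, with $Wy>0$ on $\K$ for some function $y$. For every $f$ defined near $\K$, the equation $Wu=f$ has a solution near $\K$.
\end{lemma}

\begin{proof}
Work in a neighborhood where $Wy>0$. The orbit of any $x\in\K$ leaves $\K$ in both directions, so $x$ lies in a flow box whose two ends are disjoint from $\K$. If $f$ is supported close to $x$, integrate it along the flow from one end and cut off near the other. A partition of unity gives the general case.
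\end{proof}

\begin{lemma}\label{carleman}
Let $\Omega_0$ be bounded and open, with $dz\neq0$ on $\overline{\Omega_0}$. There is $\lambda_0$ such that the following holds for $\lambda\geq\lambda_0$, $\varphi=\lambda^{-1}e^{\lambda z}$, and any open $\Omega$ with $\K\subset\Omega\subset\Omega_0$. For small $h>0$ and bounded complex $f\in C^\infty(\Omega)$, there is a solution of $Lr=f$ in $\Omega$ with
\begin{align*}
\sup_\K e^{-\varphi/h}\big(|r|+h|dr|\big)\leq Ch^{-n/2}\sup_\Omega e^{-\varphi/h}|f|,
\end{align*}
where $C$ is independent of $h$ and $f$.
\end{lemma}

\begin{proof}
H\"ormander's Carleman estimate (\cite[Chap. VIII]{H63}; see also \cite[Sec. 3]{LL12}) states that, for each large $\lambda$, there is $C$ such that
\begin{align*}
\|e^{\varphi/h}v\|_{L^2}\leq Ch^{3/2}\|e^{\varphi/h}L^*v\|_{L^2}
\end{align*}
for all $v\in C_0^\infty(\Omega_0)$ and all small $h$. The Hahn--Banach theorem, applied to $L^*v\mapsto\int fv$ for $v\in C_0^\infty(\Omega)$, gives $r$ with $Lr=f$ and $\|e^{-\varphi/h}r\|_{L^2(\Omega)}\leq C\|e^{-\varphi/h}f\|_{L^2(\Omega)}$. It is smooth by ellipticity. Let $B$ be the ball of radius $h$ about $x\in\K$. The interior estimates of \cite[Chap. 9]{GT}, rescaled to $B$, give
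\begin{align*}
|r(x)|+h|dr(x)|\leq C\big(h^{-n/2}\|r\|_{L^2(B)}+h^2\sup_B|f|\big).
\end{align*}
The weight varies by a bounded factor on $B$, and the claim follows.
\end{proof}

Take $\lambda_0$ from Lemma \ref{carleman} for a small neighborhood $\Omega_0$ of $\K$. Given $\lambda$ and $\psi$, choose $\Omega$ so small that the hypotheses hold near $\overline\Omega$, with $D\geq D_0>0$ there. We look for beams $U=e^{\Phi(x,s)/h}$, where $s=y/w+\textnormal{const}$ and $h=\mu w^2$. The chain rule gives $h^2LU=E(\Phi)U$, with
\begin{align*}
E(\Phi)={}&w^{-2}(\partial_s\Phi)^2+2w^{-1}\partial_s\Phi\,W\Phi+\langle d_x\Phi,d_x\Phi\rangle\\
&+\mu\big(\partial_s^2\Phi+w(2W+L_0y)\partial_s\Phi+w^2L_0\Phi\big)+\mu^2w^4a^0.
\end{align*}
Here $W$, $d_x$ and $L_0$ act at fixed $s$. In the next lemma, $x$, $s$, $\mu$ and $w$ are independent variables.

\begin{lemma}\label{series}
There are formal series $\Phi^\pm=\varphi+\sum_{k\geq1}w^k\Phi_k^\pm$, where each $\Phi^\pm_k$ is a polynomial in $(s,\mu)$ with complex coefficients smooth near $\overline\Omega$, such that to all orders in $w$
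\begin{align}\label{match}
E(\Phi^\pm)=0,\qquad\Phi^\pm\big(x,\tfrac12\pm w\kappa\big)=\Phi^\mp\big(x,-\tfrac12\pm w\kappa\big).
\end{align}
They satisfy
\begin{align}\label{first}
\Phi_1^\pm=i(\psi\pm Hs),\qquad\partial_s\Phi_2^\pm=-(ZH\pm iWH)s-iW\psi\mp Z\psi.
\end{align}
If $\psi=0$, then $\Im\Phi_2^\pm=\pm(\frac18-\frac12s^2)WH$.
\end{lemma}

\begin{proof}
Write $\Phi_k^\pm=A_k\pm B_k+\Pi_k^\pm$, where $A_k,B_k$ do not depend on $s$ and $\Pi_k^\pm$ vanishes at $s=0$. Since $W\varphi=0$, the choice $\Pi_1^\pm=\pm iHs$ cancels the coefficient of $w^0$ in $E(\Phi^\pm)$. For $k\geq1$, the coefficient of $w^k$ vanishes if and only if
\begin{align}\label{rec1}
\partial_s\Pi_{k+1}^\pm=(-W\pm iZ)\Phi_k^\pm+\Gamma_k^\pm,
\end{align}
where $\Gamma_k^\pm$ is determined by $\Pi_k^\pm$ and the $\Phi_l^\pm$ with $l<k$, and $\Gamma_1^\pm=0$. The matching conditions at order $w^k$ read
\begin{align}\label{rec2}
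\pm2B_k+\Pi_k^\pm(\tfrac12)-\Pi_k^\mp(-\tfrac12)=\Sigma_k^\pm,
\end{align}
where $\Sigma_k^\pm$ is determined by the $\Pi_l^+,\Pi_l^-$ with $l<k$. In particular $\Sigma_1^\pm=0$ and $\Sigma_2^\pm=-2iH\kappa=-iW\psi$. The two equations \eqref{rec2} have a common solution $B_k$ if and only if
\begin{align}\label{rec3}
\int_{-1/2}^{1/2}\big(\partial_s\Pi_k^++\partial_s\Pi_k^-\big)\,ds=\Sigma_k^++\Sigma_k^-.
\end{align}

Take $A_1=i\psi$ and $B_1=0$. Then \eqref{rec2} holds for $k=1$, equation \eqref{rec1} gives \eqref{first}, and \eqref{rec3} holds for $k=2$. Suppose now that $k\geq2$, that the $\Phi_l^\pm$ with $l<k$ and $\Pi_k^\pm$ are known, and that \eqref{rec3} holds. Define $B_k$ by \eqref{rec2}. In view of \eqref{rec1}, condition \eqref{rec3} for $k+1$ is
\begin{align*}
2WA_k=2iZB_k+\sum_\pm\Big(\int_{-1/2}^{1/2}\big((-W\pm iZ)\Pi_k^\pm+\Gamma_k^\pm\big)\,ds-\Sigma_{k+1}^\pm\Big).
\end{align*}
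The right side is a known polynomial in $\mu$. As $Wy=1$, Lemma \ref{transport} solves this equation near $\overline\Omega$, one coefficient at a time. Then \eqref{rec1} defines $\Pi_{k+1}^\pm$, which completes the induction.

If $\psi=0$, then all $\Sigma_k^\pm$ vanish and \eqref{rec2} gives $B_2=iWH/8$. Moreover $\Phi_1^-$, $\Pi_2^-$, $\Gamma_2^-$ are the conjugates of $\Phi_1^+$, $\Pi_2^+$, $\Gamma_2^+$. The equation for $A_2$ therefore has a real right side, and we take $A_2$ real. This gives the last assertion.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{beams}}]
Set
\begin{align*}
M=\frac{20}{D_0},\qquad\mu=\frac1{M\log(1/w)},\qquad h=\mu w^2.
\end{align*}
Then $\mu\to0$, $w/\mu\to0$, $h\geq w^3$ for small $w$, and $e^{1/\mu}=w^{-M}$.

\smallskip\noindent\emph{Step 1: the beams.} Truncate $\Phi^\pm$ after the term $w^N$, with $N\geq12$ to be chosen. For $j\in\Z$ put
\begin{align*}
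s_j=y/w-\tau-j,\qquad\Psi_j(x)=\Phi^\pm(x,s_j(x)),\qquad U_j=e^{\Psi_j/h},
\end{align*}
where, from now on, $\pm$ is the sign of $(-1)^j$. All estimates are for $s=s_j$ in a fixed bounded interval. There $E(\Phi^\pm)=O(w^N)$ and $d\Psi_j=O(1)$.

Let $\eta=s-\frac12\mp w\kappa$. Divide the polynomial $\Phi^\mp(x,s-1)-\Phi^\pm(x,s)$ in $s$ by $\eta$. By \eqref{match} and \eqref{first},
\begin{equation}\label{G}
\begin{gathered}
\Psi_{j+1}-\Psi_j=2w\eta G+O(w^{N+1}),\\
G=\mp iH+O(w),\qquad\Re G=\frac w2(ZH\pm2Z\psi)+O(w^2).
\end{gathered}
\end{equation}
All terms are polynomials in $(s,\mu,w)$ with smooth coefficients, so these expansions may be differentiated in $x$ and $s$. Since $\Phi_1^\pm$ is imaginary, we obtain
\begin{align}
|U_j|&=(1+o(1))\,w^{-M\Re\Phi_2^\pm}\,e^{\varphi/h},\label{size}\\
|U_{j+1}/U_j|&=(1+o(1))\,w^{-M(s_j-\frac12)(ZH\pm2Z\psi)}.\label{ratio}
\end{align}
By \eqref{first} and $ZH\geq D_0$, there is $C_1$, independent of $N$, such that
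\begin{align*}
-C_1(1+s^2)\leq\Re\Phi_2^\pm\leq C_1-s^2/C_1\qquad(x\in\overline\Omega,\ s\in\R,\ 0\leq\mu\leq1).
\end{align*}

\smallskip\noindent\emph{Step 2: an exact solution.} Let $S\geq2$ and let $\chi\in C_0^\infty(\R)$ equal $1$ on $[-S,S]$. The sum $\tilde U=\sum_j\chi(s_j)U_j$ has a bounded number of nonzero terms at each point. By \eqref{size},
\begin{align*}
e^{-\varphi/h}|L\tilde U|\leq Ch^{-2}w^{-MC_1}\big(w^N+w^{MS^2/C_1}\big)\quad\textnormal{in }\Omega,
\end{align*}
where the second term accounts for the derivatives of $\chi$. Fix $N$ and $S$ so large that Lemma \ref{carleman} gives $r$ with $Lr=-L\tilde U$ and
\begin{align*}
|r|+h|dr|\leq w^{10+2MC_1}e^{\varphi/h}\quad\textnormal{on }\K
\end{align*}
for small $w$. Then $U=\tilde U+r$ is a solution in $\Omega$.

\smallskip\noindent\emph{Step 3: reduction to two beams.} At a point of $\K$, choose $j$ with $s=s_j\in[0,1)$. Put
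\begin{align*}
m=|U_j|+|U_{j+1}|,\qquad\zeta=w\eta G/h,\qquad U_*=U_j(1+e^{2\zeta})=2U_je^\zeta\cosh\zeta.
\end{align*}
By \eqref{ratio} and $MD_0=20$, every other beam present in $\tilde U$ is $O(w^{10})m$. By \eqref{size}, $m\geq\frac12w^{2MC_1}e^{\varphi/h}$. With \eqref{G}, this gives
\begin{align*}
|U-U_*|+h|d(U-U_*)|=O(w^{10})\,m,\qquad h|dU_*|=O(1)\,m.
\end{align*}
For small $w$, \eqref{G} gives $\Re G\geq\nu|G|$ with $\nu=wD/(3H)$. Lemma \ref{tanh} then shows that $|U_*|\geq\nu m/4$. Hence $U\neq0$ and, with $T=\tanh\zeta$,
\begin{align}\label{twobeams}
h\frac{dU}U=d\Psi_j+(1+T)\,d(w\eta G)+O(w^8).
\end{align}
Since $\Re\zeta=\eta\Re G/(\mu w)$, the same lemma gives
\begin{align}\label{T}
|T|\leq\frac{6H}{wD},\qquad\eta\Re T\geq0,\qquad\eta T=|\eta|+O(\mu).
\end{align}

\smallskip\noindent\emph{Step 4: the logarithmic derivative.} We have $w\,d\eta=dy\mp w^2d\kappa$ and
\begin{align*}
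d\Psi_j&=d\varphi+iw(d\psi\pm s\,dH)+(\pm iH+O(w))\,dy+O(w^2),\\
d(w\eta G)&=G\,(dy\mp w^2d\kappa)+\eta\big(\mp iw\,dH+O(w)\,dy+O(w^2)\big).
\end{align*}
Insert these in \eqref{twobeams}. As $(1+T)\eta$ is bounded and $\pm iH+G=O(w)$,
\begin{align*}
h\frac{dU}U=d\varphi+iw\big(d\psi\pm(s-\eta-\eta T)\,dH\big)+c\,(dy\mp w^2d\kappa)+O(w^2),
\end{align*}
where $c=TG+O(w)$. By \eqref{T},
\begin{align*}
\pm(s-\eta-\eta T)=\pm\big(\tfrac12-|s-\tfrac12|\big)+O(\mu)=\sigma+o(1),
\end{align*}
and $|c|\leq8H^2/(wD)$ for small $w$. This proves \eqref{logder}.

\smallskip\noindent\emph{Step 5: the case $\psi=0$.} Now $\kappa=0$, $\delta=|\eta|$ and $\sigma'=\mp\sgn\eta$. By \eqref{T}, $\delta|T|=O(1)$ and, when $\delta\neq0$,
\begin{align*}
\sigma'\Im c=H|\Re T|+O\big(w(1+|T|)\big).
\end{align*}
This proves (a). Where $\delta\geq\frac14$, let $l\in\{j,j+1\}$ satisfy $|s_l|\leq\frac14$, so that $\sigma'=(-1)^l$ and $\sigma=(-1)^ls_l$. By \eqref{ratio} the other beam is $O(w^5)|U_l|$. Hence $h\,dU/U=d\Psi_l+O(w^5)$, which equals
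\begin{align*}
d\varphi+iw\sigma\,dH+w^2d_x\Phi_2+(i\sigma'H+O(w))\,dy+O(w^3),
\end{align*}
where $\Phi_2$ carries the sign of $\sigma'$. At these points we define $c$ and $R$ by this formula instead. Then \eqref{logder} and (a) still hold, and (b) follows from Lemma \ref{series}.
\end{proof}

The following consequence is used twice.

\begin{corollary}\label{tangential}
In the setting of Theorem \ref{beams}, let $V$ be a real vector field with $Vy=0$ and
\begin{align}\label{cond}
V\psi>\frac12|VH|+\frac{8H^2}{D}|V\kappa|\quad\textnormal{on }\K.
\end{align}
Then there is $c_0>0$ such that, for small $w$, we have $h\,dU/U=P+iQ$ modulo complex multiples of $dy$, where the real covectors $P,Q$ satisfy
\begin{align*}
P=d\varphi+O(w),\qquad Q=O(w),\qquad Q(V)\geq c_0w.
\end{align*}
\end{corollary}

\begin{proof}
Drop the term $c\,dy$ from \eqref{logder}, and use $|\sigma|\leq\frac12$ and $w^2|c|\leq8wH^2/D$.
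\end{proof}

\subsection{Proof of Theorem \ref{two}} Normalize $|dy|=1$. The difficulty is that \eqref{cond} asks $\psi$ to vary quickly while $D>0$ limits its size. The two are reconciled by a first integral $z$ with strongly folded level sets.

\begin{lemma}\label{fold}
There are a first integral $z$, a function $\psi_0$, a vector field $V$ and an $n$-form $\varpi$ without zeros on $\K$, such that
\begin{align}\label{V}
dy\wedge dz\wedge\xi\wedge\omega=\xi(V)\,\varpi\quad\textnormal{for every covector }\xi,
\end{align}
and such that $2|\psi_0|<p$ and $2V\psi_0>|Vp|$ on $\K$, where $p=|dz|$.
\end{lemma}

\begin{proof}
For large $\Lambda$ put $r=e^{\Lambda q_1}$, $v=r\cos\Lambda q_2$, $z=r\sin\Lambda q_2$, and
\begin{align*}
\varpi=dy\wedge dz\wedge dv\wedge\omega=-\Lambda^2r^2\,dy\wedge dq_1\wedge dq_2\wedge\omega.
\end{align*}
Define $V$ by \eqref{V}. Then $Vy=Vz=0$ and $Vv=1$. Since $dz=\Lambda(z\,dq_1+v\,dq_2)$, every $f$ independent of $\Lambda$ satisfies $|Vf|\leq C_f/(\Lambda r)$. With $g_{ij}=\langle dq_i,dq_j\rangle$, we have $p=\Lambda m$, where
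\begin{align*}
m=\sqrt{\ell^2+g^2z^2},\qquad\ell=\sqrt{g_{22}}\,v+\frac{g_{12}}{\sqrt{g_{22}}}\,z,\qquad
g=\sqrt{g_{11}-g_{12}^2/g_{22}}>0.
\end{align*}
Let $m_\pm=m\pm\ell\geq0$. Using $g^2z^2=m_+m_-$ we find
\begin{align*}
\pm Vm_\pm=\frac{m_\pm}m\big(V\ell\pm m_\mp V\log g\big)=\frac{m_\pm}m\big(\sqrt{g_{22}}+O(\Lambda^{-1})\big).
\end{align*}
Fix $\Lambda$ so that the last factor is positive. Then $\pm Vm_\pm\geq0$, with strict inequality wherever $m_\pm>0$. Define $2\psi_0=\Lambda(\ell-\eps v/r^2)$, so that
\begin{align*}
p_\pm:=p\pm2\psi_0=\Lambda\big(m_\pm\mp\eps v/r^2\big).
\end{align*}
We need $p_\pm>0$ and $\pm Vp_\pm>0$. On the compact set $\K\cap\{m_\pm=0\}$ we have $z=0$ and $\mp v>0$. Since $r^2=v^2+z^2$, we also have $-V(v/r^2)=r^{-2}>0$ there. So both inequalities hold in a fixed neighborhood of this set, for all $\eps>0$. On the rest of $\K$ they hold for small $\eps$, by compactness.
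\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{two}}]
Take $z,\psi_0,V,\varpi$ from Lemma \ref{fold} and put $\psi=e^{\lambda z}\psi_0$. Then $\kappa=W\psi_0/(2p)$ does not depend on $\lambda$, and
\begin{align*}
D\geq e^{\lambda z}\big(\lambda p\,(p-2|\psi_0|)-C\big),\qquad
V\psi-\tfrac12|VH|=e^{\lambda z}\big(V\psi_0-\tfrac12|Vp|\big).
\end{align*}
For large $\lambda$ we thus have $D>0$ and $H^2/D\leq Ce^{\lambda z}/\lambda$, with constants independent of $\lambda$, and \eqref{cond} holds. Fix such a $\lambda\geq\lambda_0$. By Corollary \ref{tangential} and \eqref{V},
\begin{align*}
dy\wedge P\wedge Q\wedge\omega=\big(e^{\lambda z}Q(V)+O(w^2)\big)\varpi\neq0
\end{align*}
for small $w$. By \eqref{pair}, we may take $u_1=\Re U$ and $u_2=\Im U$.
\end{proof}

\subsection{Proof of Theorem \ref{oddstart}} Let $t=x_1$. The vector field $\langle dt,d\,\cdot\,\rangle/|dt|^2$ is bounded on $\R^n$, hence complete, and it increases $t$ at unit speed. Transporting $x_2,\dots,x_n$ from $\{t=0\}$ by its flow gives global coordinates $(t,b,q_1,\dots,q_{n-2})$ on $\R^n$ with
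\begin{align}\label{coords}
\langle dt,db\rangle=\langle dt,dq_i\rangle=0.
\end{align}

\begin{lemma}\label{chart}
There are coordinates $(\rho,\theta,\xi)$, $\xi\in\R^{n-2}$, mapping a neighborhood of $\K$ diffeomorphically onto an open subset of $\R^n$, such that $e^{\rho+i\theta}$ is a solution.
\end{lemma}

\begin{proof}
We apply Theorem \ref{beams} on a closed cube in the coordinates \eqref{coords} whose interior contains $\K$, with
\begin{align*}
y=b,\qquad z=t,\qquad\psi=Aq_1,\qquad V=\partial_{q_1}.
\end{align*}
Then $Z\psi=0$, $D=e^{\lambda t}(\lambda p^2+Zp)$ and $\kappa=Ae^{-\lambda t}Wq_1/(2p)$. For large $\lambda$, $D>0$ and the last term of \eqref{cond} is at most $CA/\lambda$, with $C$ independent of $A$ and $\lambda$. So \eqref{cond} holds if we choose first $\lambda$ and then $A$ large.

The cube is simply connected, so $U=e^{\rho+i\theta}$ with smooth $\rho,\theta$. By Corollary \ref{tangential}, for some $c_0>0$,
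\begin{align*}
h\partial_t\rho\geq c_0,\qquad h\partial_{q_1}\rho=O(w),\qquad h\partial_t\theta=O(w),\qquad h\partial_{q_1}\theta\geq c_0w.
\end{align*}
The average of the matrix $\partial(\rho,\theta)/\partial(t,q_1)$ over any segment obeys the same bounds, so it is invertible for small $w$. Hence $(t,q_1)\mapsto(\rho,\theta)$ is an injective local diffeomorphism when the other coordinates are fixed. Take $\xi=(b,q_2,\dots,q_{n-2})$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{oddstart}}]
Use the coordinates of Lemma \ref{chart}. The function $y=e^\rho\cos\theta$ is a solution near $\K$, and it has no critical point in the $(\rho,\theta,\xi)$-space. Extend $\langle\cdot,\cdot\rangle$ from a neighborhood of $\K$ to this whole space, so that it is Euclidean outside a compact set $\K'$. Let $Y=\langle dy,d\,\cdot\,\rangle/|dy|^2$, so that $Yy=1$, and let $I^0=(e^\rho\sin\theta,\xi)$. Outside $\K'$ we have $YI^0=0$. There, along an orbit of $Y$, $\xi$ is constant and $e^{\rho+i\theta}$ moves on a horizontal line. Fix a half-space $\mathcal H=\{\rho<\rho_0\}$ disjoint from $\K'$.

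From a point $x$, follow the orbit in the direction in which $|y|$ decreases, stopping if $y=0$. This half-orbit meets $\{y=0\}\cup\mathcal H$. Indeed, if it never reaches $y=0$, it has a finite lifetime and eventually leaves every compact set. From some time on, $\xi$ is then constant and $e^{\rho+i\theta}$ stays on a bounded horizontal segment. It can leave every compact set only if $e^{\rho+i\theta}\to0$, so it enters $\mathcal H$.

Once in $\mathcal H$, a half-orbit stays there, because $e^{2\rho}=y^2+(e^\rho\sin\theta)^2$ decreases, and $I^0$ is constant on it from then on. So we may define $I(x)$ as the value of $I^0$ at any point of the half-orbit that lies in $\{y=0\}\cup\mathcal H$. The map $I$ is constant on orbits. Near each point it equals $I^0$ composed either with a fixed-time flow map into $\mathcal H$, or with the projection along orbits onto $\{y=0\}$. Since $I^0$ is a submersion and restricts to local coordinates on $\{y=0\}$, the map $I$ is a smooth submersion into $\R^{n-1}$. Finally, $YI=0$ and $Yy=1$ show that $dy,dI_1,\dots,dI_{n-1}$ are independent.
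\end{proof}

\subsection{Proof of Theorem \ref{evenstart}} We construct a vector field $V$ that annihilates $y$, $z$ and the $I_i$, and along which $p$ increases. The level sets of $y$ and $z$ are modeled on the foliations of the projectively Anosov flows on the three-torus in \cite{N00}; no result about such flows is used.

\begin{proof}
Use the coordinates \eqref{coords}, and divide $L$ by $|dt|^2$ so that $|dt|=1$. Let $m=|db|^2$ and $B=\langle db,d\,\cdot\,\rangle$. For small $\eps>0$ put
\begin{align*}
\vartheta=b/\eps,\qquad\co=\cos\vartheta,\qquad\si=\sin\vartheta,\qquad y=e^{t/\eps^2}\co.
\end{align*}

\smallskip\noindent\emph{Step 1: first integrals.} For the moment regard $(x,\vartheta,\eps)\in\R^n\times(\R/2\pi\Z)\times\R$ as independent variables, and let
\begin{align*}
Y=\co\,\partial_t-\si\,(m\,\partial_\vartheta+\eps B).
\end{align*}
If $Yf=0$, then $f(x,b/\eps,\eps)$ is a first integral for $y$. At $\eps=0$ we have $Y(e^t\co)=e^t(\co^2+m\si^2)>0$. So Lemma \ref{transport} applies near $\K\times(\R/2\pi\Z)\times\{0\}$. Let $F_0=\int_0^tm\,dt$. Solve $Yv_0=\si BF_0$ and $Yv_i=\si Bq_i$ for $1\leq i\leq n-2$, and for large $A$ put
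\begin{align*}
I_i=q_i+\eps v_i,\qquad F=F_0+\eps v_0+AI_1,\qquad z=e^F\si.
\end{align*}
Then $YI_i=0$, $YF=m\co$ and $Yz=0$.

\smallskip\noindent\emph{Step 2: the vector field.} Return to $\vartheta=b/\eps$ and use $(t,\vartheta,q)$ as coordinates. For $A$ large and then $\eps$ small, $dt,d\vartheta,dF,dI_2,\dots,dI_{n-2}$ are independent on $\K$. Hence so are $dz,dI_2,\dots,dI_{n-2}$, and the nonzero covector $dy$ is orthogonal to all of the latter. Define $V$ by
\begin{align*}
Vt=-\eps^2\si^2,\qquad V\vartheta=-\si\co,\qquad VF=\co^2,\qquad VI_i=0\quad(i\geq2).
\end{align*}
Then $Vy=Vz=0$, so it remains to prove that $Vp>0$. We note that
\begin{align}\label{Vq}
Vq_1=\frac{\co^2}{A+\partial_{q_1}F_0}+O_A(\eps),\qquad Vb=O(\eps),\qquad Vq_i=O_A(\eps)\quad(i\geq2).
\end{align}

\smallskip\noindent\emph{Step 3: a formula for $p$.} Let $\perp$ denote the component orthogonal to $db$, and put
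\begin{align*}
k_1=\frac{(\partial_tF)^2}m,\qquad k_2=\Big|\sum_i\partial_{q_i}F\,(dq_i)^\perp\Big|^2,\qquad
J=\frac{\si^2}{\eps^{-2}\co^2+m\si^2}\in\Big[0,\frac1m\Big].
\end{align*}
The identity $\langle dy,dz\rangle=0$ gives $\langle db,dz\rangle=\eps^{-1}\co\,e^F\partial_tF$ where $\si\neq0$, and so everywhere. Decomposing $dz$ along $dt$, $db$ and their orthogonal complement, we get
\begin{align*}
|dz|^2=e^{2F}\big(k_1(\eps^{-2}\co^2+m\si^2)+k_2\si^2\big),\qquad
|dy|^2=\eps^{-2}e^{2t/\eps^2}(\eps^{-2}\co^2+m\si^2).
\end{align*}
Thus $p=\eps\,e^{F-t/\eps^2}\sqrt{k_1+k_2J}$.

\smallskip\noindent\emph{Step 4: monotonicity.} The functions $k_1,k_2,m$ are smooth in $(x,\vartheta,\eps)$. At $\eps=0$ they do not depend on $\vartheta$, $k_1=m$, and $k_2/A^2\to|(dq_1)^\perp|^2>0$ in $C^1$ as $A\to\infty$. By \eqref{Vq},
\begin{align*}
\mathcal E:=|V\log k_1|+|V\log k_2|+|V\log m|\leq C\co^2/A+C_A\eps,
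\end{align*}
with $C$ independent of $A$. Next, $V(F-t/\eps^2)=1$ and
\begin{align*}
VJ=-2J(1-mJ)-J^2Vm\geq-J(2+|V\log m|).
\end{align*}
Therefore
\begin{align*}
V\log p\geq1-\frac{k_2J}{k_1+k_2J}-\frac{\mathcal E}2=\frac{k_1}{k_1+k_2J}-\frac{\mathcal E}2.
\end{align*}
Since $J\leq1/m$, the last fraction is at least some $c_A>0$ independent of $\eps$. Since $\co^2J\leq\eps^2\si^2$, it is also at least $\co^2$ once $\eps^2k_2\leq k_1$. Hence
\begin{align*}
2V\log p\geq c_A+\co^2-C\co^2/A-C_A\eps,
\end{align*}
which is positive if we choose $A\geq C$ large and then $\eps$ small.
\end{proof}

\subsection{Proof of Theorem \ref{four}} We use two solutions from Theorem \ref{beams}, placed so that the interfaces of each lie at the centers of the layers of the other.

\begin{proof}
Normalize $|dy|=1$. Put $z_1=z$, $z_2=z+\eps I$ and $p_k=|dz_k|$. Let $\varpi=dy\wedge dz_1\wedge dz_2\wedge dp_1\wedge\omega$, and define $V$ by
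\begin{align*}
dy\wedge dz_1\wedge dz_2\wedge\xi\wedge\omega=\xi(V)\,\varpi.
\end{align*}
Then $V$ does not depend on $\eps$, $Vy=Vz_1=Vz_2=0$, and $Vp_1=1$. Fix $\eps>0$ so small that $Vp_2>0$ on $\K$.

For large $\lambda$, apply Theorem \ref{beams} with $\psi=0$ to $(y,z_1)$ with $\tau=0$, and to $(y,z_2)$ with $\tau=\frac12$, using the same $w$. A subscript $k\in\{1,2\}$ now distinguishes the two constructions. The triangle waves satisfy
\begin{align}\label{quad}
\delta_1+\delta_2=\tfrac12,\qquad\sigma_1=\delta_2\sigma_2',\qquad\sigma_2=-\delta_1\sigma_1'.
\end{align}
Write $h_k\,dU_k/U_k=P_k+iQ_k+c_k\,dy$ and $c_k=\alpha_k+i\beta_k$, where $P_k=d\varphi_k+o(w)$ and $Q_k=w\sigma_k\,dH_k+o(w)$. By \eqref{pair}, it suffices to show that
\begin{align*}
\Theta=(P_1+\alpha_1dy)\wedge(Q_1+\beta_1dy)\wedge(P_2+\alpha_2dy)\wedge(Q_2+\beta_2dy)\wedge\omega
\end{align*}
has no zeros on $\K$.

Consider a point where $\delta_2\geq\frac14$. By (b), $c_2=O(1)$ and $Q_2=O(w\delta_1+w^2)$. By (a) and $c_1=O(1/w)$, it follows that $c_1Q_2=O(w)$. Hence every term of $\Theta$ that contains both $Q_1$ and $Q_2$ is $O(w^2)$, and
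\begin{align*}
\Theta=e^{\lambda(z_1+z_2)}\big(\beta_2Q_1(V)-\beta_1Q_2(V)+O(w^2)\big)\varpi.
\end{align*}
By (b) and \eqref{quad},
\begin{align*}
\beta_2Q_1(V)&=w\delta_2H_2\,VH_1+o(w),\\
-\beta_1Q_2(V)&\geq w\,\delta_1\sigma_1'\beta_1\,VH_2-\tfrac18w^2|\beta_1|\,|VWH_2|-O(w^2).
\end{align*}
In the second line, the first term is at least $-O(w^2)$ by (a), since $VH_2>0$. In the next term we use $|\beta_1|\leq8H_1^2/(wD_1)$, together with
\begin{align*}
H_1^2/D_1\leq Ce^{\lambda z_1}/\lambda,\qquad VWH_2=e^{\lambda z_2}\,VWp_2.
\end{align*}
We obtain, with $C$ independent of $\lambda$,
\begin{align*}
\beta_2Q_1(V)-\beta_1Q_2(V)\geq w\,e^{\lambda(z_1+z_2)}\Big(\frac14p_2\,Vp_1-\frac C\lambda\Big)-o(w).
\end{align*}
At the remaining points $\delta_1\geq\frac14$. There \eqref{quad} gives $-\beta_1Q_2(V)=w\delta_1H_1VH_2+o(w)$, and the leading term of $\beta_2Q_1(V)$ is $w\delta_2\sigma_2'\beta_2VH_1$. The same lower bound follows, with $p_1Vp_2$ in place of $p_2Vp_1$. Choosing $\lambda$ large and then $w$ small, we get $\Theta\neq0$ on $\K$. The four solutions are the real and imaginary parts of $U_1$ and $U_2$.
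\end{proof}

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{control}}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Since $L$ has been extended to $\R^n$, we may assume that $\K$ is a closed ball. If $n$ is odd, start from the functions $y,I_1,\dots,I_{n-1}$ of Theorem \ref{oddstart}. Apply Theorem \ref{two} to one pair of first integrals after another, taking for $\omega$ the product of the differentials of the other $n-3$ functions in the current list, $y$ excluded. After $(n-1)/2$ steps the list consists of solutions.

If $n$ is even, start from the functions $y,z,p,I_2,\dots,I_{n-2}$ of Theorem \ref{evenstart}. In the same way, exchange the $n-4$ functions $I_3,\dots,I_{n-2}$ for solutions. Then exchange $y,z,I_2,p$ by Theorem \ref{four}.

In both cases the determinant has no zeros on the connected compact set $\K$. Multiplying one solution by a constant makes it at least $1$.
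\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{control}}]
Extend $\gamma$ smoothly, apply Theorem \ref{main} to $L=\nabla\cdot\gamma\nabla$ and $\K=\overline X$, and multiply $u_1$ by a large constant. Let $f_i=u_i|_{\partial X}$. By uniqueness, the $u_i$ are the solutions of \eqref{bvp}. By the Schauder estimate \cite[Thms. 8.33, 8.34]{GT} and the maximum principle, $u_i\in C^{1,\alpha}(\overline X)$ depends continuously on $(\gamma,f_i)\in C^{0,\alpha}\times C^{1,\alpha}$, which gives the last assertion.
\end{proof}

\section{Extensions}\label{Extensions}

We close with two complements, one on the regularity of $\gamma$ and one on a constraint that also involves the values of the solutions.

\subsection{Scalar Coefficients of Finite Smoothness.} For scalar $\gamma$ there is a much shorter proof. It removes the extra solution from \cite[Lemma 2.1]{MB12} under the regularity assumed there, and in particular it covers the $C^{n+3}$ coefficients of \cite{BC13}.

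\begin{theorem}\label{scalar}
Let $X\subset\R^n$, $n\geq3$, be a bounded Lipschitz domain, and let $\gamma\in H^m(X)$, $m>\frac n2+3$, be scalar and positive on $\overline X$. There are solutions $u_1,\dots,u_n\in C^1(\overline X)$ of $\nabla\cdot(\gamma\nabla u)=0$ with $\det(\nabla u_1,\dots,\nabla u_n)\geq1$ on $\overline X$.
\end{theorem}

\begin{proof}
Extend $\gamma$ to a positive function of the same regularity, equal to $1$ outside a ball. We use \cite[Cor. 3.2]{BU10} in the form given in the proof of \cite[Lemma 2.1]{MB12}: for $\zeta\in\mathbb C^n$ with $\zeta\cdot\zeta=0$ and $|\zeta|$ large, there is a complex solution $U_\zeta\in C^1(\overline X)$ with
\begin{align*}
\sqrt\gamma\,\nabla U_\zeta=e^{\zeta\cdot x}(\zeta+O(1))\quad\textnormal{uniformly on }\overline X.
\end{align*}
For even $n$, the real and imaginary parts of $U_{k(e_j+ie_{j+1})}$, $j=1,3,\dots,n-1$, have independent gradients for large $k$, as in \cite{MB12}. For odd $n$, use these pairs for $j=4,6,\dots,n-1$, and add
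\begin{align*}
u_1=\Re U_{k(e_1+ie_3)},\qquad u_2=\Im U_{k(e_2+ie_3)},\qquad u_3=\Re U_{k(\sqrt2e_1+\sqrt2e_2+2ie_3)}.
\end{align*}
Divide each gradient by its positive factor $k\gamma^{-1/2}e^{\Re\zeta\cdot x}$. Up to $O(1/k)$, the Jacobian matrix becomes block diagonal. Its $2\times2$ blocks are rotations and, with $\theta=kx_3$, the remaining block has determinant
\begin{align*}
\begin{vmatrix}\cos\theta&0&-\sin\theta\\0&\sin\theta&\cos\theta\\ \sqrt2\cos2\theta&\sqrt2\cos2\theta&-2\sin2\theta\end{vmatrix}
=-\sin^22\theta-\sqrt2\cos^22\theta\leq-1.
\end{align*}
So the Jacobian is negative on $\overline X$ for large $k$, and it remains to rescale $u_1$.
\end{proof}

\subsection{Equations with Absorption.} In quantitative photoacoustics one needs $n+1$ solutions for which the vectors $(u_i,\nabla u_i)$ form a basis of $\R^{n+1}$. The method of \cite{AC22} gives $2n+1$ solutions for which these vectors span. For smooth coefficients, the minimal number is again enough.

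\begin{theorem}\label{absorption}
Let $X$ and $\gamma$ be as in Corollary \ref{control}, and let $0\leq a\in C^\infty(\overline X)$. There are solutions $u_0,\dots,u_n\in C^\infty(\overline X)$ of $\nabla\cdot(\gamma\nabla u)=au$ such that
\begin{align*}
\det\begin{pmatrix}u_0&\cdots&u_n\\ \nabla u_0&\cdots&\nabla u_n\end{pmatrix}>0\quad\textnormal{on }\overline X.
\end{align*}
\end{theorem}

\begin{proof}
Let $u_0$ be the solution equal to $1$ on $\partial X$. It is smooth and, by the maximum principle, positive on $\overline X$. Let $v_1,\dots,v_n$ be the solutions given by Corollary \ref{control} for the conductivity $u_0^2\gamma$. Then $u_i=u_0v_i$ solves the equation, and the determinant equals $u_0^{n+1}\det(\nabla v_1,\dots,\nabla v_n)$.
\end{proof}

\begin{remark}
By Corollary \ref{control}, the anisotropic conductivities that admit $n$ solutions with nonvanishing Jacobian form an open and dense set in $C^1(\overline X)$. We do not know whether every $C^1$ or Lipschitz conductivity has this property. Also, the map $(u_1,\dots,u_n)$ constructed here is only a local diffeomorphism, and we give no bound on the size of the $f_i$ in terms of $\gamma$.
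\end{remark}

\end{document}
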